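# On the worst-case looseness of outer bounds for the broadcast channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng, Gohari, Nair and Yu found a reversely semi-deterministic product broadcast channel whose UV outer bound exceeds the sum capacity by a factor of at least 11/10. We determine how large this factor can be. The main tool is a new converse for products of channels whose input is an edge of a bipartite graph without 4-cycles. We show that (i) when the degrees are large, Marton's inner bound gives the capacity region of these products to within a constant number of bits per component; (ii) the supremum of the ratio of the UV sum rate to the sum capacity is exactly 4/3; (iii) over reversely semi-deterministic channels it is exactly 5/4; and (iv) the supremum is still 4/3 for the auxiliary receiver bound by which Gohari and Nair extended the product outer bound to general channels.

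## I. Introduction

A sender $X$ transmits independent messages to two receivers $Y$ and $Z$ over a discrete memoryless broadcast channel $\mathfrak q(y,z|x)$ [1]. The standard estimates of the capacity region are Marton's inner bound [2] and the UV outer bound of Nair and El Gamal [3]. How far above the capacity can the outer bound lie?

Geng, Gohari, Nair and Yu [4] proved that the UV bound is not tight. They determined the capacity region of reversely semi-deterministic product channels, and exhibited one with sum capacity $8/3$ and UV sum rate at least $44/15$. We know of no larger ratio than this $11/10$ in the literature. Gohari and Nair [5] extended the product outer bound of [4] to all channels by means of auxiliary receivers. Gohari, Liu and Nair used that extension to find the capacity of classes of sum channels [6], and proposed a further bound in [7]. Salek and Smith [9] characterized the capacity region using auxiliaries of unbounded cardinality.

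Huang, Liu and Liu [8] have shown that Marton's bound is not tight either. A large gap between the inner and outer bounds therefore does not tell us which of the two is far from capacity. To attribute the gap to an outer bound one needs a converse that the bound does not contain.

In this paper we give such a converse. It shows that the UV bound, the product bound of [4] and its extension in [5] all overestimate the sum capacity by factors approaching $4/3$, and no larger factor is possible.

Several ingredients are borrowed. The converse uses conditionally independent copies, as in Zhang and Yeung [10], in an entropic form of the Kővári–Sós–Turán count [11]. Lemma 1 is a collision estimate of the kind familiar from random binning [12]. Incident points and lines are Muchnik's example of mutual information that cannot be extracted [13]. The effect of subfields on that example is studied in [14], and information inequalities derived from spectral mixing appear in [15], [16].

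### A. Preliminaries

Channel alphabets are finite and logarithms are binary. Receiver $Y$ decodes $(M_0,M_1)$ and receiver $Z$ decodes $(M_0,M_2)$. We write $\mathcal C(\mathfrak q)$ for the capacity region of triples $(R_0,R_1,R_2)$, and $SR^*(\mathfrak q)$ for the largest achievable $R_1+R_2$. Auxiliary random variables are always conditionally independent of the outputs given $X$.

*Inner bound* (Marton [2]): The union $\mathcal M(\mathfrak q)$, over $p(u,v,w,x)$, of the triples satisfying
$$\begin{aligned}
R_0&\le\min\{I(W;Y),I(W;Z)\},\\
R_0+R_1&\le I(U,W;Y),\qquad R_0+R_2\le I(V,W;Z),\\
R_0+R_1+R_2&\le \min\{I(W;Y),I(W;Z)\}+I(U;Y|W)+I(V;Z|W)-I(U;V|W)
\end{aligned}$$
is a convex subset of $\mathcal C(\mathfrak q)$. Its sum rate $SR_M(\mathfrak q)$ is the maximum of the last right-hand side.

*Outer bound* (UV bound [3]): Every achievable $(R_1,R_2)$ satisfies, for some $p(u,v,x)$,
$$\begin{aligned}
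R_1&\le I(U;Y),\qquad R_2\le I(V;Z),\\
R_1+R_2&\le\min\{I(U;Y)+I(X;Z|U),\ I(V;Z)+I(X;Y|V)\}.
\end{aligned}$$
We denote the sum rate of this bound by $SR_{UV}(\mathfrak q)$.

*Outer bound* (auxiliary receiver bound [5, Theorem 8], as restated in [6], at $R_0=0$): For every channel $p(g,k|x,y,z)$, every achievable $(R_1,R_2)$ satisfies
$$R_1\le I(U^\dagger,W^\dagger;G)+I(U,W;Y|G),\tag{1a}$$
$$R_1\le \mu_Z+I(U^\dagger;G|W^\dagger,K)+I(U;Y|W,G),\tag{1b}$$
$$R_2\le \mu_Y+I(V^\dagger;Z|W^\dagger,K)+I(V;K|W,G),\tag{1c}$$
$$R_2\le I(V,W;K)+I(V^\dagger,W^\dagger;Z|K),\tag{1d}$$
$$R_1+R_2\le\min\{\mu_Y,\mu_Z\}+\min\{\sigma_U+\sigma_U^\dagger,\ \sigma_V+\sigma_V^\dagger,\ \sigma_U+\sigma_V^\dagger\}\tag{1e}$$
for some $p(x)p(u,v,w|x)p(u^\dagger,v^\dagger,w^\dagger|x)$, where
$$\begin{aligned}
\mu_Y&=I(W^\dagger,K;G)+I(W;Y|G),\\
\mu_Z&=I(W,G;K)+I(W^\dagger;Z|K),\\
\sigma_U&=I(U;Y|W,G)+I(X;K|U,W,G),\\
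\sigma_V&=I(V;K|W,G)+I(X;Y|V,W,G),\\
\sigma_U^\dagger&=I(U^\dagger;G|W^\dagger,K)+I(X;Z|U^\dagger,W^\dagger,K),\\
\sigma_V^\dagger&=I(V^\dagger;Z|W^\dagger,K)+I(X;G|V^\dagger,W^\dagger,K).
\end{aligned}$$
We omit the cardinality bounds, which do not change the region. Let $SR_{aux}(\mathfrak q)$ be the sum rate of the intersection of these regions over all $p(g,k|x,y,z)$. Taking $G=Y$ and $K$ constant shows that $SR_{aux}\le SR_{UV}$ [6]. Hence
$$SR_M\le SR^*\le SR_{aux}\le SR_{UV}.$$

#### 1) Definitions of some classes of channels

**Definition 1.** A product channel $\mathfrak q_1\times\mathfrak q_2$ is *reversely semi-deterministic* if, up to exchanging the components, $Y_1$ is a function of $X_1$ and $Z_2$ is a function of $X_2$.

**Definition 2.** Let $\Gamma$ be a finite bipartite graph and $L$ a positive integer. The input of the *incidence channel* $\mathfrak q(\Gamma,L)$ is an edge $X=(A,B)$ of $\Gamma$, with left endpoint $A$ and right endpoint $B$. The outputs are
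$$Y=(F,F(A)),\qquad Z=(F',F'(B)).$$
Here $F$ and $F'$ are uniformly random maps from the left and right vertex sets to $\{0,1\}^L$. They are independent of each other and of the input, and are drawn afresh at each channel use.

**Definition 3.** The graph $\Gamma$ is *$K_{s,t}$-free* if any $s$ distinct left vertices have at most $t-1$ common neighbours. For $s=t=2$ this says that $\Gamma$ has no 4-cycle.

For a prime power $Q$, let $\Gamma_Q$ be the graph joining each point of $\mathbb F_Q^2$ to the non-vertical lines through it. It has $Q^2$ vertices on each side, is $Q$-regular, and has no 4-cycle.

### B. Organization and summary of results

Section II proves the converse (Claim 1) and deduces that the worst-case ratio for the UV bound is $4/3$ (Theorem 1). Section III gives the capacity region of products of incidence channels up to an additive constant (Theorem 2). Section IV returns to the class in which [4] found its example, and replaces $11/10$ by the optimal constant $5/4$ (Theorem 3). Section V shows that the auxiliary receiver bound also has worst-case ratio $4/3$ (Theorem 4). The Appendix proves a lemma used in Section V.

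## II. The UV outer bound is loose by a factor of 4/3

We first show that the information carried by random hashes is described, up to a constant per letter, by a set of positions at which the input is revealed. We then use copies of the revealed symbols to bound the sum capacity. Finally we compare the result with the UV bound.

### A. Definitions and preliminary results

Fix positive integers $L_1,\dots,L_N$. For $S\subseteq[N]$ put $L(S)=\sum_{i\in S}L_i$. For a string $a=(a_1,\dots,a_N)$, let $a[S]$ be the string in which the symbols outside $S$ are replaced by an erasure symbol. Thus $a[S]$ determines $S$.

We will use repeatedly the elementary inequality
$$I(\alpha;\beta)\le I(\alpha,\xi;\beta,\zeta)\le I(\xi;\zeta)+H(\alpha|\xi)+H(\beta|\zeta).\tag{2}$$
When $\alpha=\beta$ it is a bound on $H(\alpha)$.

**Lemma 1.** Let $A=(A_1,\dots,A_N)$ and $M$ be finite random variables. Let $F_i$ be a uniformly random map into $\{0,1\}^{L_i}$, independent of all other variables, and let $Y=(F_i,F_i(A_i))_{i\le N}$.

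(a) For every random set $S$ jointly distributed with $A$,
$$I(A;Y)\le H(A[S])+\mathbb E\,L(S^c).$$

(b) There is a set $S$, which is a function of $(M,A)$, such that
$$H(A[S]\,|M)+\mathbb E\,L(S^c)\le I(A;Y|M)+2N.$$

(c) If $N=1$ and $p(a|m)\le2^{-L_1}$ for all $a,m$, then $I(A;Y|M)\ge L_1-1$.

*Proof.* Write $F(A)=(F_i(A_i))_{i\le N}$. For (a),
$$I(A;Y)=H(F(A)|F)\le H(A[S])+H(F(A)\,|\,F,A[S]),$$
and the last term is at most $\mathbb E\,L(S^c)$.

For (b) and (c), start from
$$I(A;Y|M)=H(F(A)|F,M)=-\mathbb E\log\sum_{a'}p(a'|M)\,\mathbf 1\{F(a')=F(A)\}.$$
If $a'$ agrees with $a$ exactly on $S$, then $F(a')=F(a)$ with probability $2^{-L(S^c)}$. Let $p_S(a|m)$ be the probability, given $M=m$, that $A$ agrees with $a$ on all of $S$. Jensen's inequality applied to the average over $F$ gives
$$I(A;Y|M)\ge-\mathbb E\log\sum_{S\subseteq[N]}p_S(A|M)\,2^{-L(S^c)}.$$
This proves (c).

For (b), let $S=S(M,A)$ index the largest of the $2^N$ terms. Then
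$$I(A;Y|M)\ge\mathbb E\big[-\log p_S(A|M)+L(S^c)\big]-N.$$
For each $m$, the map $a[S]\mapsto2^{-N}p_S(a|m)$ is a probability distribution on partially erased strings. Therefore $H(A[S]\,|M)\le N-\mathbb E\log p_S(A|M)$, and (b) follows. ∎

Suppose that the input of $\mathfrak q(\Gamma,L)$ is uniform on the edges of a subgraph of minimum degree at least $2^L$. Then part (c) gives
$$I(A;Y)=I(X;Y)\ge I(X;Y|B)\ge L-1,\qquad I(B;Z)=I(X;Z)\ge I(X;Z|A)\ge L-1.\tag{3}$$

### B. A converse for products of incidence channels

**Claim 1.** Let $\mathfrak q$ be a product of $k$ incidence channels whose graphs are $K_{s,t}$-free, where $s,t\ge2$. Let $L$ be the sum of their hash lengths. Then every achievable triple satisfies
$$R_0+R_1+R_2\le\Big(2-\frac1s\Big)L+k\Big(5+\frac{\log(s!\,t)}s\Big).$$
For graphs without 4-cycles the bound is $\frac32L+6k$.

*Proof.* A code of length $n$ produces $N=nk$ edges $(A_i,B_i)$. Their hash lengths $L_i$ add up to $\Lambda=nL$. In this proof $A,B,Y,Z$ denote whole blocks. Put $U=(M_0,M_1)$ and $V=M_2$. By Fano's inequality it suffices to show that
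$$I(U;Y)+I(V;Z)\le\Big(2-\frac1s\Big)\Lambda+N\Big(5+\frac{\log(s!\,t)}s\Big).\tag{4}$$

Apply Lemma 1(b) to $(U,A)$ and to $(V,B)$, obtaining sets $S$ and $T$. Put
$$\alpha=A[S],\qquad\beta=B[T],\qquad\Delta=I(\alpha;\beta)+\mathbb E\,L(S^c)+\mathbb E\,L(T^c).$$
Since $U$ and $V$ are independent, (2) gives $I(\alpha;\beta)\le H(\alpha|U)+H(\beta|V)$. Also $I(U;Y)=I(A;Y)-I(A;Y|U)$, and similarly for $Z$. Hence
$$I(U;Y)+I(V;Z)\le I(A;Y)+I(B;Z)-\Delta+4N.\tag{5}$$

It remains to bound $\Delta$ from below. Given $\beta$, draw $(A^{(j)},S_j)$ for $1\le j\le s$ from the conditional law of $(A,S)$, independently of each other and of $B$. Put $\alpha_j=A^{(j)}[S_j]$. By conditional independence,
$$I(\alpha;\beta)=I(\alpha_j;\beta,\alpha_1,\dots,\alpha_{j-1})\quad\text{for each }j.$$
Summing over $j$ and using the chain rule,
$$s\,I(\alpha;\beta)=\sum_{j=2}^sI(\alpha_j;\alpha_1,\dots,\alpha_{j-1})+I(\alpha_1,\dots,\alpha_s;\beta).\tag{6}$$

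For $j\ge2$, let $E_j$ be the set of positions at which $\alpha_j$ is unerased and agrees with some $\alpha_l$, $l<j$. Each symbol of $A^{(j)}[E_j]$ has at most two possible values given $\alpha_j$. It has at most $j$ possible values given $(\alpha_1,\dots,\alpha_{j-1})$. Since $A^{(j)}$ has the law of $A$, Lemma 1(a) and (2) give
$$I(A;Y)\le I(\alpha_j;\alpha_1,\dots,\alpha_{j-1})+N(1+\log j)+\Lambda-\mathbb E\,L(E_j).\tag{7}$$

Next let
$$D=(T\cap S_1\cap\dots\cap S_s)\setminus(E_2\cup\dots\cup E_s).$$
At a position $i\in D$, the strings $\alpha_1,\dots,\alpha_s$ show $s$ distinct neighbours of $B_i$. This leaves at most $t-1$ candidates for $B_i$. Counting the erasure, each symbol of $B[D]$ has at most $t$ possible values given $(\alpha_1,\dots,\alpha_s)$, and at most two given $\beta$. As before,
$$I(B;Z)\le I(\alpha_1,\dots,\alpha_s;\beta)+N(1+\log t)+\Lambda-\mathbb E\,L(D).\tag{8}$$

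The sets $D$, $E_2,\dots,E_s$, $T^c$ and $S_1^c,\dots,S_s^c$ cover $[N]$. Therefore
$$\mathbb E\,L(D)+\sum_{j=2}^s\mathbb E\,L(E_j)\ge\Lambda-s\,\mathbb E\,L(S^c)-\mathbb E\,L(T^c).$$
Add (7) for $j=2,\dots,s$ to (8), and use (6). This gives
$$(s-1)I(A;Y)+I(B;Z)\le s\Delta+(s-1)\Lambda+N\big(s+\log(s!\,t)\big).$$
Substituting the resulting bound on $\Delta$ into (5),
$$I(U;Y)+I(V;Z)\le\frac1sI(A;Y)+\frac{s-1}sI(B;Z)+\frac{s-1}s\Lambda+N\Big(5+\frac{\log(s!\,t)}s\Big).$$
Both mutual informations on the right are at most $\Lambda$, which proves (4). ∎

### C. The worst-case ratio

**Theorem 1.** Over all broadcast channels with positive sum capacity,
$$\sup_{\mathfrak q}\frac{SR_{UV}(\mathfrak q)}{SR^*(\mathfrak q)}=\frac43 .$$
For every prime power $Q\ge2^L$, the channel $\mathfrak q(\Gamma_Q,L)$ has $SR^*\le\frac32L+6$ and $SR_{UV}\ge2L-2$.

*Proof.* The bound on $SR^*$ is Claim 1. Take $X$ uniform, $U=A$ and $V=B$. By (3), the UV region contains $(L-1,L-1)$. Letting $L\to\infty$ shows that the supremum is at least $4/3$.

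The reverse inequality needs only randomized time division (see [4, Section V]). For an arbitrary channel let $(U,V,X)$ attain $\rho=SR_{UV}$, and put
$$a=\rho-I(X;Y),\qquad b=\rho-I(X;Z).$$
If $a\le0$ or $b\le0$, serving a single receiver achieves $\rho$. So assume $a,b>0$. Since $\rho\le I(X;Y)+I(X;Z)$, we have $a+b\le\rho$.

Choose Marton's auxiliaries $(U',V',W')$ by an independent coin, which is included in $W'$. With probability $\theta$ take $(\emptyset,X,U)$, and otherwise take $(X,\emptyset,V)$. The resulting sum rate is at least
$$\min\{\theta\rho+(1-\theta)I(X;Y),\ \theta I(X;Z)+(1-\theta)\rho\}=\rho-\max\{(1-\theta)a,\theta b\}.$$
At $\theta=a/(a+b)$ this equals $\rho-ab/(a+b)\ge\rho-(a+b)/4\ge\frac34\rho$. ∎

## III. Capacity regions for products of incidence channels

For $\ell\ge0$, let $\mathcal R(\ell)$ be the set of nonnegative triples satisfying
$$R_0+R_1\le\ell,\qquad R_0+R_2\le\ell,\qquad R_0+R_1+R_2\le\tfrac32\ell .$$

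**Theorem 2.** Let $\mathfrak q=\mathfrak q(\Gamma^{(1)},L_1)\times\dots\times\mathfrak q(\Gamma^{(k)},L_k)$, where each $\Gamma^{(j)}$ has no 4-cycle and has minimum degree at least $2^{L_j}$. With $L=\sum_jL_j$,
$$\mathcal R(L-k)\subseteq\mathcal M(\mathfrak q)\subseteq\mathcal C(\mathfrak q)\subseteq\mathcal R(L+4k).$$

*Proof.* The capacity to each receiver is at most $L$. Together with Claim 1 this gives the last inclusion.

Marton's region of a product contains the Minkowski sum of the regions of its components. So it suffices to prove the first inclusion for $k=1$. Put $\ell=L-1$ and let $X$ be uniform. Use a fair coin, included in $W$, to choose $(U,V,W)=(X,\emptyset,B)$ or $(\emptyset,X,A)$. Then $I(U;V|W)=0$, and (3) gives
$$I(W;Y)\ge\ell/2,\qquad I(U;Y|W)\ge\ell/2,\qquad I(U,W;Y)\ge\ell .$$
The same bounds hold with $V,Z$ in place of $U,Y$. Hence $\mathcal M(\mathfrak q)$ contains every point of $\mathcal R(\ell)$ with $R_0\le\ell/2$.

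The choice $W=X$ gives the point $(\ell,0,0)$. Every remaining point of $\mathcal R(\ell)$ is dominated by a convex combination of $(\ell,0,0)$ and $(\ell/2,\ell/2,\ell/2)$. ∎

*Remark 1.* For $k=2$, the product outer bound of [4, Claim 4] contains $(0,L-2,L-2)$. To see this, take uniform inputs, $U_j=A_j$, $V_j=B_j$ and $W_j$ constant, and apply (3). That bound is therefore also loose by a factor approaching $4/3$.

*Remark 2.* The coefficient $2-1/s$ in Claim 1 is attained for every $s$ when $t>s!$. Let $Q=2^r$ and $L=rs$. Take two copies of $\mathbb F_{Q^s}$, and join $a$ to $b$ when $a+b$ has norm $1$ over $\mathbb F_Q$. Kollár, Rónyai and Szabó [17] proved that this graph is $K_{s,s!+1}$-free. It is regular of degree at least $Q^{s-1}$, so a uniform edge has $I(A;B)\le L/s$. By Lemma 1(c), the choice $(U,V,W)=(A,B,\emptyset)$ achieves a sum rate of at least $(2-1/s)L-2$.

## IV. The worst case for reversely semi-deterministic channels

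Following [4], for $\lambda\in[0,1]$ define
$$\lambda\text{-}SR_M(\mathfrak q)=\max_{p(u,v,w,x)}\big[\lambda I(W;Y)+(1-\lambda)I(W;Z)+I(U;Y|W)+I(V;Z|W)-I(U;V|W)\big].$$
For a reversely semi-deterministic product put $\phi_j(\lambda)=\lambda\text{-}SR_M(\mathfrak q_j)$ and $\phi=\phi_1+\phi_2$. It is proved in [4, Theorem 1 and Claim 2] that
$$\lambda\text{-}SR_M(\mathfrak q_1\times\mathfrak q_2)\le\phi(\lambda)\ \text{ for all }\lambda,\qquad SR^*(\mathfrak q_1\times\mathfrak q_2)=\min_{\lambda\in[0,1]}\phi(\lambda).\tag{9}$$

**Theorem 3.** Over reversely semi-deterministic channels with positive sum capacity,
$$\sup_{\mathfrak q}\frac{SR_{UV}(\mathfrak q)}{SR^*(\mathfrak q)}=\frac54 .$$

*Proof.* We begin with the upper bound. The two sum-rate expressions in the UV bound are values of the functional above at $\lambda=1$ and $\lambda=0$. So (9) gives $SR_{UV}\le\min\{\phi(0),\phi(1)\}$.

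Consider the first component, where $Y$ is a function of $X$. For any auxiliaries,
$$I(U;Y|W)-I(U;V|W)\le H(Y|V,W).\tag{10}$$
Writing $V'=(V,W)$, we get $\phi_1(0)\le\max[I(V';Z)+H(Y|V')]$. The auxiliaries $(Y,V',\emptyset)$ attain this value for every $\lambda$. Hence $\phi_1(0)\le\phi_1(\lambda)$.

Moving from $\lambda$ to $1$ increases the functional by at most $(1-\lambda)I(W;Y)$, and $I(W;Y)\le I(X;Y)\le\phi_1(\lambda)$. Hence $\phi_1(1)\le(2-\lambda)\phi_1(\lambda)$.

Symmetrically, $\phi_2(1)\le\phi_2(\lambda)$ and $\phi_2(0)\le(1+\lambda)\phi_2(\lambda)$. Combining the four inequalities,
$$SR_{UV}\le\lambda\phi(1)+(1-\lambda)\phi(0)\le\big(1+\lambda(1-\lambda)\big)\phi(\lambda)\le\tfrac54\phi(\lambda).$$
Minimizing over $\lambda$ gives $SR_{UV}\le\frac54SR^*$.

For the lower bound let $Q=2^L$, and let the input of each component be an edge $(A_j,B_j)$ of $\Gamma_Q$. In the first component, $Y_1=A_1$ and $Z_1$ is an $L$-bit random hash of $B_1$ as in Definition 2. In the second, $Z_2=A_2$ and $Y_2$ is an $L$-bit random hash of $B_2$.

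Take independent uniform inputs, $U=(A_1,B_2)$ and $V=(B_1,A_2)$. By Lemma 1(c),
$$I(U;Y),\ I(V;Z)\ge3L-1,\qquad I(X;Z|U),\ I(X;Y|V)\ge2L-1.$$
Thus $SR_{UV}\ge5L-2$.

By (9) and symmetry, $SR^*\le2\phi_1(1/2)$. It therefore suffices to show that $2\phi_1(1/2)\le4L+6$. We drop the component index and first prove that every $p(v,x)$ satisfies
$$H(A)+I(B;Z)\le2I(A;V)+2I(B;Z|V)+L+6.\tag{11}$$

Apply Lemma 1(b) to $(V,B)$ with $N=1$. This gives a variable $\beta$ that equals $B$ or is erased, the latter with some probability $e$. It satisfies
$$I(A;\beta)+Le\le I(A;V)+H(\beta|V)+Le\le I(A;V)+I(B;Z|V)+2.\tag{12}$$
Let $\beta'$ be a conditionally independent copy of $\beta$ given $A$. Let $p$ be the probability that $\beta$ and $\beta'$ are equal and unerased.

The point $A$ is determined if $(\beta,\beta')$ shows two distinct lines. It has at most $2^L$ possible values if one line is shown, and $2^{2L}$ if none is. Therefore
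$$H(A)\le I(A;\beta,\beta')+L(p+2e).$$
The argument for (7), with $j=2$, gives
$$I(B;Z)\le I(\beta;\beta')+2+L(1-p).$$
Add these two inequalities and use $I(A;\beta,\beta')+I(\beta;\beta')=2I(A;\beta)$. Then (12) yields (11).

Finally, by (10), twice the functional at $\lambda=1/2$ is at most
$$\begin{aligned}
&I(W;A)+I(W;Z)+2H(A|V,W)+2I(V;Z|W)\\
&\quad=H(A)+I(B;Z)+\big[H(A|W)+I(B;Z|W)-2I(A;V|W)-2I(B;Z|V,W)\big].
\end{aligned}$$
The first two terms total at most $3L$. The bracket is at most $L+6$, by (11) applied for each value of $W$. Hence $SR_{UV}/SR^*\ge(5L-2)/(4L+6)$, which tends to $5/4$. ∎

## V. The auxiliary receiver bound is loose by a factor of 4/3

We must now satisfy (1a)–(1e) for every choice of auxiliary receivers. If $(G,K)$ carries much information about $X$, one of three simple choices of auxiliaries works. Otherwise we look for a subplane on which this information is nearly accounted for by the edges through a point and the edges along a line. A field with many subfields provides one, by the following lemma, whose proof is in the Appendix.

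**Lemma 2.** Let $X=(A,B)$ be a uniform edge of $\Gamma_Q$, where $Q\ge256$. Let $P$ be a function of $X$ whose level sets have at most $\sqrt Q$ elements. Then for every random variable $J$,
$$I(X;J|P)\le I(X;J|A)+I(X;J|B)+5.$$

**Theorem 4.** Let $L\ge4$ and $Q=2^{L\cdot6^{6L}}$. The channel $\mathfrak q(\Gamma_Q,L)$ satisfies
$$SR^*\le\tfrac32L+6,\qquad SR_{aux}\ge2L-8.$$
Consequently $\sup_{\mathfrak q}SR_{aux}(\mathfrak q)/SR^*(\mathfrak q)=4/3$.

*Proof.* By Theorem 1 it suffices to show that $(L-4,L-4)$ satisfies (1a)–(1e) for every $p(g,k|x,y,z)$. The input will be uniform in all cases. Put $\ell=L-1$ and $J=(G,K)$.

The constraints are invariant under the exchange
$$Y\leftrightarrow Z,\qquad G\leftrightarrow K,\qquad R_1\leftrightarrow R_2,\qquad(U,V,W)\leftrightarrow(V^\dagger,U^\dagger,W^\dagger).$$
"By symmetry" below refers to this exchange together with $A\leftrightarrow B$.

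*Subplanes.* Let $m=6L$ and $Q_j=2^{L\cdot6^j}$, so that $\mathbb F_{Q_0}\subset\dots\subset\mathbb F_{Q_m}=\mathbb F_Q$. Write $(x,c,y)$ for the edge consisting of the point $(x,y)$ and the line of slope $c$ through it. The edges form a group under
$$(x,c,y)(x',c',y')=(x+x',\ c+c',\ y+y'+cx').$$
Left multiplication by $(x,c,y)$ is induced by the affine map $(x',y')\mapsto(x+x',\,y+y'+cx')$. It is therefore an automorphism of $\Gamma_Q$.

The triples with entries in $\mathbb F_{Q_j}$ form a subgroup. Let $P_j$ be the left coset of this subgroup that contains $X$. Then:

- Given $P_j$, the input is a uniform edge of a copy of $\Gamma_{Q_j}$. In particular (3) holds conditionally on $P_j$.
- $P_j$ is a function of $P_{j-1}$, and $P_m$ is constant.
- Each coset $P_{j-1}$ has $Q_{j-1}^3=\sqrt{Q_j}$ elements.

For $P$ equal to any $P_j$, the chain rule and (3) give
$$\begin{aligned}
&I(A,K;G|P)+I(A;Y|P,G)+I(X;K|A,P,G)+I(X;Z|A,P,K)\\
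&\quad=I(A;Y,G|P)+I(X,G;K|A,P)+I(X;Z|A,P,K)\\
&\quad\ge I(A;Y|P)+I(X;Z|A,P)\ \ge\ 2\ell .
\end{aligned}\tag{13}$$

*First choice.* Let $W=W^\dagger=P$, $U=U^\dagger=A$ and $V=V^\dagger=B$. Then $\mu_Y,\mu_Z\ge I(G;K|P)$.

The right side of (1a) is $I(A,P;Y,G)\ge\ell$. The right side of (1b) is at least
$$I(A,K;G|P)+I(A;Y|P,G)\ge I(A;Y,G|P)\ge\ell .$$
By symmetry the right sides of (1c) and (1d) are also at least $\ell$.

In (1e), the quantity $I(G;K|P)+\sigma_U+\sigma_U^\dagger$ is the left side of (13), so it is at least $2\ell$. By symmetry the same holds with $\sigma_V+\sigma_V^\dagger$. The remaining combination is at least
$$\Xi(P):=I(G;K|P)+I(A;Y|P,G)+I(X;K|A,P,G)+I(B;Z|P,K)+I(X;G|B,P,K).$$
Thus the proof is complete if $\Xi(P_j)\ge2\ell-6$ for some $j$.

*Second and third choices.* Let $W=W^\dagger=A$ and $V=V^\dagger=X$, with $U,U^\dagger$ constant. The right sides of (1a) and (1d) are $I(A;Y,G)\ge\ell$ and $I(X;Z,K)\ge\ell$. Further,
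$$\mu_Z\ge I(A,G;K),\qquad\sigma_U=\sigma_V=I(X;K|A,G),\qquad\sigma_U^\dagger=\sigma_V^\dagger=I(X;Z|A,K).$$
The right side of (1c) equals $\mu_Y+\sigma_U+\sigma_U^\dagger$. This is the left side of (13) with $P$ constant, so it is at least $2\ell$.

Hence $(\ell,\ell)$ satisfies all the constraints if $I(A,G;K)\ge2\ell$. By symmetry, a third choice works if $I(B,K;G)\ge2\ell$.

*The remaining case.* We may now assume that $I(A,G;K)$, $I(B,K;G)$ and $\Xi(P_m)$ are all less than $2\ell$. Then
$$\begin{aligned}
I(X;J)&\le I(X,G;K)+I(X,K;G)\\
&=I(A,G;K)+I(B,K;G)+I(X;K|A,G)+I(X;G|B,K)\ <\ 6L.
\end{aligned}$$
Put $f_j=I(X;J|P_j)$. Since $f_0\ge0$ and $f_m<m$, there is a $j\ge1$ with $f_j\le f_{j-1}+1$. Take $P=P_j$.

Apply Lemma 2 inside each coset $P_j$, with the partition given by $P_{j-1}$. Averaging over the cosets gives
$$I(X;J|P)\le f_{j-1}+1\le I(X;J|A,P)+I(X;J|B,P)+6.\tag{14}$$

By (3), $I(A;Y|P,G)\ge\ell-I(A;G|P)$. Also $I(A;G|P)=I(X;G|P)-I(X;G|A,P)$. This gives the first inequality below. The second follows by symmetry, and the third is equivalent to $I(G;K|X,P)\ge0$:
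$$\begin{aligned}
I(A;Y|P,G)+I(X;K|A,P,G)&\ge\ell-I(X;G|P)+I(X;J|A,P),\\
I(B;Z|P,K)+I(X;G|B,P,K)&\ge\ell-I(X;K|P)+I(X;J|B,P),\\
I(G;K|P)&\ge I(X;G|P)+I(X;K|P)-I(X;J|P).
\end{aligned}$$
Adding them and using (14) yields $\Xi(P)\ge2\ell-6$. The first choice therefore admits the pair $(\ell-3,\ell-3)=(L-4,L-4)$. ∎

## VI. Conclusion

The worst-case ratio of the UV sum rate to the sum capacity is $4/3$ in general and $5/4$ for reversely semi-deterministic channels. Neither the product outer bound of [4] nor its auxiliary receiver extension lowers the general constant. On the extremal channels Marton's bound is within a constant of capacity, so asymptotically the whole gap belongs to the outer bounds.

Two points are left open. Theorem 2 determines the capacity region only up to an additive constant. Theorem 4 concerns the bound of [5, Theorem 8]; we have not evaluated the other auxiliary receiver bounds, [5, Theorem 7] and [7], on these channels.

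## Appendix: Proof of Lemma 2

Put $d=\sqrt Q\ge16$, and let $\langle\cdot\rangle$ denote the uniform average over the edges of $\Gamma_Q$.

Let $\mathsf N$ be the point–line incidence matrix. Let $\Pi$ be the $0/1$ matrix indicating pairs of points with the same first coordinate. Then
$$\mathsf N\mathsf N^{\mathsf T}=Q\,\mathrm{Id}+\mathbf 1\mathbf 1^{\mathsf T}-\Pi .$$
Since $\Pi$ is positive semidefinite, the singular values of $\mathsf N$ on the complement of the constants are at most $d$. The degree is $d^2$. So for functions $g$ of the point and $h$ of the line,
$$\langle gh\rangle\le\langle g\rangle\langle h\rangle+\frac1d\langle g^2\rangle^{1/2}\langle h^2\rangle^{1/2}.\tag{15}$$

Let $r(x)=\Pr(X=x|J)/\Pr(X=x)$, so that $\langle r\rangle=1$. For a function $T$ of the edge, let $r_T(x)$ be the average of $r$ over the level set of $T$ containing $x$. Then
$$I(X;J|T)=\mathbb E\log\frac{r(X)}{r_T(X)}.$$
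Put $\bar r=\min\{r,d\}$. We show that
$$I(X;J|P)-1\ \le\ \mathbb E\log\bar r(X)\ \le\ I(X;J|A)+I(X;J|B)+4,\tag{16}$$
which proves the lemma.

Given $J$, the edge $X$ has density $r$. The size of the level sets of $P$ gives $r\le d\,r_P$. With the ratios below taken to be zero where $r=0$,
$$\mathbb E\Big[\frac r{r_P\,\bar r}\,\Big|\,J\Big]=\Big\langle\frac{r^2}{r_P\,\bar r}\Big\rangle\le\Big\langle\frac r{r_P}\Big\rangle+\Big\langle\frac{r^2}{d\,r_P}\Big\rangle\le2.$$
Jensen's inequality gives the first half of (16).

For the second half we bound
$$\mathbb E\Big[\frac{\sqrt{\bar r\,r_Ar_B}}r\,\Big|\,J\Big]=\big\langle\sqrt{\bar r\,r_Ar_B}\big\rangle\tag{17}$$
by covering the edges with three classes.

First consider the edges with $r_A\le d$ and $r_B\le d$. Put $g=r_A\mathbf 1\{r_A\le d\}$ and $h=r_B\mathbf 1\{r_B\le d\}$. Both have mean at most $1$ and second moment at most $d$, so (15) gives $\langle gh\rangle\le2$. By the Cauchy–Schwarz inequality these edges contribute at most
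$$\big\langle\sqrt{r\,gh}\big\rangle\le\langle r\rangle^{1/2}\langle gh\rangle^{1/2}\le\sqrt2 .$$

Next consider the edges with $r_A>d$. Put $g=\sqrt{r_A}\,\mathbf 1\{r_A>d\}$ and $h=\sqrt{r_B}$. Then $\langle g\rangle\le d^{-1/2}$, while $\langle h\rangle$, $\langle g^2\rangle$ and $\langle h^2\rangle$ are at most $1$. By (15) these edges contribute at most
$$\sqrt d\,\langle gh\rangle\le1+d^{-1/2}\le\tfrac54 .$$
The edges with $r_B>d$ contribute at most $5/4$ in the same way.

Thus (17) is at most $\sqrt2+\frac52<4$. Jensen's inequality gives
$$\mathbb E\log\bar r(X)-I(X;J|A)-I(X;J|B)=2\,\mathbb E\log\frac{\sqrt{\bar r\,r_Ar_B}}r\le4,$$
which is the second half of (16). ∎
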